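\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,yhmath,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{Lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{obs}[defi]{Remark}
\newtheorem{intteo}{Theorem}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\OX}{\mathcal{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\wU}{\wideparen{U}}
\newcommand{\wD}{\wideparen{\mathcal{D}}}
\newcommand{\wK}{\wideparen{\mathcal{K}}}
\newcommand{\wC}{\wideparen{\mathcal{C}}}
\newcommand{\wP}{\wideparen{\mathcal{P}}}
\newcommand{\wS}{\wideparen{\mathcal{S}}}
\newcommand{\wV}{\wideparen{\mathcal{V}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
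\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{HH}}
\newcommand{\sHom}{\underline{\mathcal{H}om}}
\newcommand{\Lot}{\otimes^{\mathbb{L}}}
\newcommand{\op}{\operatorname{op}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\dR}{dR}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\TS}{TS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Duf}{Duf}
\DeclareMathOperator{\res}{res}
\newcommand{\DSh}{\operatorname{D}(\operatorname{Shv}(X,\operatorname{Ind}(\operatorname{Ban}_K)))}

\title[Hochschild (co)-homology for Lie algebroids on rigid spaces]{Hochschild (co)-homology of completed enveloping algebras of Lie algebroids on rigid spaces}
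\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Hochschild (co)-homology of the Fr\'echet completed enveloping algebra of an arbitrary, possibly twisted, Lie algebroid on a smooth $p$-adic rigid space. The Hochschild cohomology complex is isomorphic, as an algebra in the derived category, to the Poisson complex of the analytic dual of the algebroid. The Hochschild homology complex is the Koszul--Brylinski complex. We also obtain a de Rham formula and Van den Bergh duality for all complexes of Ind-Banach bimodules. This extends the computation of Pe\~na V\'azquez for D-cap, which treats the untwisted tangent algebroid, separated spaces and diagonal C-complexes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be a complete valued field over $\mathbb{Q}_p$, and let $X$ be a smooth rigid $K$-space of pure dimension $n$. To a Lie algebroid $\LL$ of rank $r$ on $X$, Ardakov--Wadsley \cite{AW} attach a sheaf $\wU(\LL)$ of Fr\'echet completed enveloping algebras. For the tangent sheaf this is the sheaf $\wD_X$ of infinite order differential operators. Pe\~na V\'azquez \cite{PV1} defined the Hochschild (co)-homology of $\wU(\LL)$ for separated $X$, and computed it for $\wD_X$ with coefficients in a diagonal $\mathcal{C}$-complex. In particular, he obtained:
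\begin{equation}\label{eq PV}
\HH^{\bullet}(\wD_X)\cong\Omega_X^{\bullet},\qquad \HH_{\bullet}(\wD_X)\cong\Omega_X^{\bullet}[2n].
\end{equation}
His proof goes through Kashiwara's equivalence for the diagonal of $X^2$. Other Lie algebroids and twisted differential operators are mentioned in \cite{PV1} as expected extensions of the theory. In this paper we carry out the computation for every Lie algebroid and every twist, and we also determine the cup product. The de Rham complex in \eqref{eq PV} gets replaced by a Poisson complex, and the resulting statement is a $p$-adic analytic version of the theorems of Duflo and Kontsevich.\bigskip

Let us first introduce the objects involved. A \emph{twist} of $\LL$ is an extension of Lie algebroids:
\[
0\to\OX_X\bc\to\widetilde{\LL}\to\LL\to0,
\]
in which $\bc$ is central. It determines a sheaf of algebras and an affine bundle:
\[
U=U(\widetilde{\LL})/(\bc-1),\qquad
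\pi:Y=\bigl(\operatorname{Spec}_X\Sym(\widetilde{\LL})/(\bc-1)\bigr)^{\operatorname{an}}\to X.
\]
We let $\wU$ be the Fr\'echet completion of $U$. The bracket of $\widetilde{\LL}$ defines a Poisson structure $\Pi$ on $Y$. For the trivial twist, $\wU=\wU(\LL)$ and $Y$ is the total space of $\LL^{\vee}$. For $\LL=\cT_X$ we obtain all sheaves of twisted differential operators, and $Y$ is the twisted cotangent bundle.

We regard $\wU$ as a sheaf of Ind-Banach algebras and put $\wU^e=\wU\otimes_K\wU^{\op}$. For $\cM\in\operatorname{D}(\wU^e)$ we set:
\[
\HH^{\bullet}(\wU,\cM)=R\sHom_{\wU^e}(\wU,\cM),\qquad
\HH_{\bullet}(\wU,\cM)=\wU\Lot_{\wU^e}\cM,
\]
and we omit $\cM$ if $\cM=\wU$. The definition in \cite{PV1} is different, as it passes through an auxiliary sheaf of bi-enveloping algebras on $X^2$. Whether the two cohomology theories agree is left in doubt in \cite[Section 5.5]{PV1}. Our first theorem shows that they do, and it removes all conditions on the coefficients. Write $\dR_{\LL}$ for the de Rham complex of a flat $\LL$-connection, and let $\cN=\wedge^r\LL\otimes\Omega^n_X$ be the modular representation of \cite{ELW}, on which $\LL$ acts by Lie derivatives.

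\begin{intteo}\label{A}
The following hold for every $\cM\in\operatorname{D}(\wU^e)$:
\begin{enumerate}
\item $\HH^{\bullet}(\wU,\cM)\cong\dR_{\LL}\bigl(R\sHom_{\OX_X^e}(\OX_X,\cM)\bigr)$, where $\LL$ acts by commutators.
\item $\HH^{\bullet}(\wU,\cM)\cong\HH_{\bullet}(\wU,\cN^{-1}\otimes_{\OX_X}\cM)[-n-r]$.
\item If $X$ is separated and the twist is trivial, then both Hochschild complexes agree with those of \cite{PV1}.
\end{enumerate}
\end{intteo}
\begin{proof}
See Theorem \ref{teo coefficients} and Proposition \ref{prop comparison PV}.
\end{proof}

The formula in (i) is less explicit than \eqref{eq PV}, because the derived centralizer of $\OX_X$ in $\wU$ is in general not concentrated in one degree. To go further, consider the sheaf of commutative dg algebras:
\[
\Pois(Y)=\pi_*(\wedge^{\bullet}\cT_Y,d_{\Pi}).
\]
A \emph{representation} of $\LL$ is a vector bundle $\cE$ with a flat $\LL$-connection. It gives a bimodule $\cE\otimes_{\OX_X}\wU$ and a Poisson module $\pi^*\cE$, whose Poisson complex we denote by $\Pois(Y,\cE)$.

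\begin{intteo}\label{B}
For every representation $\cE$ there are canonical isomorphisms in $\DSh$:
\[
\HH^{\bullet}(\wU,\cE\otimes_{\OX_X}\wU)\cong\Pois(Y,\cE),\qquad
\HH_{\bullet}(\wU)\cong\pi_*(\Omega_Y^{-\bullet},\partial_{\Pi}),
\]
where $\partial_{\Pi}$ is the Koszul--Brylinski differential.
\end{intteo}
\begin{proof}
See Theorem \ref{teo additive}.
\end{proof}

Already for Lie algebras, the first of these isomorphisms has to be corrected by a Duflo element before it respects products. Our main result is that the correction, and the homotopy which makes it multiplicative, converge for every prime $p$:

\begin{intteo}\label{C}
For every smooth rigid space $X$, every Lie algebroid $\LL$ on $X$ and every twist, there is an isomorphism of unital algebra objects in $\DSh$:
\[
\Pois(Y)\cong\HH^{\bullet}(\wU),
\]
taking the exterior product to the cup product.
\end{intteo}
\begin{proof}
See Theorem \ref{teo multiplicative}.
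\end{proof}

There is no regularity condition on the anchor, and $X$ need not be separated. For $\LL=\cT_X$ we recover \eqref{eq PV}, now for all twists and with the ring structure. In degree zero, we find that the center of $\wU$ is the sheaf of Casimir functions on $Y$. For a finite dimensional Lie algebra $\mathfrak{l}$, we obtain the Duflo isomorphism for $\wU(\mathfrak{l})$ in all cohomological degrees. We make no claim about Gerstenhaber brackets, or about lifting Theorem \ref{C} to an $A_\infty$-morphism.\bigskip

These statements do not follow from algebraic ones by a density argument, since a limit of coboundaries need not be a coboundary (Remark \ref{obs Liouville}). We need chain homotopies whose norms grow at most exponentially with the order of the operators, and we produce them in three steps. First, Koszul duality replaces $\wU$ by the curved algebra $\wedge^{\bullet}\LL^{\vee}$, and here all homotopies can be chosen integral. Second, the Hochschild--Kostant--Rosenberg map of this algebra involves denominators, which we control with the $p$-th Adams operation. Third, for the product we use a $p$-adically convergent solution of the Kashiwara--Vergne equations. We apply it to a dg Lie algebra of infinite rank, in which traces are cyclic only up to homotopy.

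\subsection*{Related work}
The closest results are those of \cite{PV1} and its sequel \cite{PV2}. The latter proves Van den Bergh duality for $\wD_X$, with arbitrary coefficients over the bi-enveloping algebra, when $X$ is separated and \'etale over an affine space. For Lie algebras, the continuity of the Duflo isomorphism on centers goes back to Kohlhaase \cite{Koh}.

There is a large literature on uncompleted algebras. The algebraic models for parts (i) and (ii) of Theorem \ref{A} are due to Kordon--Lambre \cite{KL} and Lambre--Le Meur \cite{LLM}. For the additive comparison with Poisson (co)-homology, see Kassel \cite{Kas} for Lie algebras and Kosmeijer--Posthuma \cite{KP} for Lie--Rinehart algebras. The multiplicative statement for Lie algebras is due to Duflo, Kontsevich and Pevzner--Torossian \cite{Duf,Kon,PT}, and the case $\LL=0$ corresponds to \cite{Kon,CVdB}. Liao--Sti\'enon--Xu \cite{LSX,LSX2} prove a version for smooth dg manifolds.

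We borrow several ideas. The passage to the Koszul dual algebra is Kontsevich's, and is worked out for Lie algebras in \cite{CR,LS}. The description of polydifferential operators as the enveloping algebra of a free Lie algebra is due to Ramadoss \cite{Ram}. Adams operations on Hochschild complexes come from \cite{GS,Lod}. The deformation argument in Section \ref{sec Duflo} is that of Kashiwara--Vergne \cite{KV}, extended to Lie algebra cohomology in \cite{AM}. Its arithmetic input is the denominator estimate for associators of Alekseev--Podkopaeva--\v{S}evera \cite{APS}, combined with \cite{AT,AET}.

\subsection*{Structure of the paper}
Chapter \ref{ch background} sets up the estimates and the twisted enveloping algebras. Chapter \ref{ch coefficients} proves Theorem \ref{A}. In Chapter \ref{ch cochains} we represent Hochschild cohomology by polydifferential cochains on $\wedge^{\bullet}\LL^{\vee}$. Chapter \ref{ch Poisson} compares these with the Poisson complex, and Chapter \ref{ch product} deals with the cup product.

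\subsection*{Notation and conventions}
We normalize $|p|=1/p$, so that $|1/m|\le m$ and $|1/m!|\le p^m$. We write $\OX=\OX_X$ and $\OX^e=\OX\otimes_K\OX$. Commutators, symmetric algebras, linear maps and traces follow the Koszul sign rule. A \emph{contraction} of a complex is a map $h$ with $[d,h]=1$.

Fr\'echet spaces are regarded as Ind-Banach spaces through their bounded subsets, and $\otimes$ then stands for the tensor product $\overrightarrow{\otimes}$ of \cite{Bode,PV1}. Derived functors are taken in left hearts. We use the following facts from \cite{Bode} and \cite[Chapters 2, 3]{PV1}: the left heart of the category of modules over a sheaf of Ind-Banach algebras is a Grothendieck category; sheafification is exact; tensoring over $K$ with a sheaf of Ind-Banach spaces is exact; and $R\sHom$ commutes with restriction to admissible opens.

\section{Background: Weighted spaces and twisted enveloping algebras}\label{ch background}
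All Fr\'echet spaces in this paper are completions of graded spaces. In this chapter we single out a class of maps which extend to the completions, and describe $\wU$ in these terms.

\subsection{Weighted spaces}
\begin{defi}
A weighted space is a direct sum $M=\bigoplus_{N\ge0}M_N$ of Banach spaces. We let $\wideparen{M}$ be its completion for the norms $\|m\|_t=\max_Nt^N|m_N|$, $t\ge1$. A linear map $\varphi:M\to M'$ is called:
\begin{enumerate}
\item filtered, if it does not raise the weight $N$;
\item integral, if $\|\varphi m\|_1\le\|m\|_1$ for all $m$;
\item tame, if there is $C\geq 1$ such that, for all $m\in M_N$, the element $\varphi m$ has weight at most $C(N+1)$ and $\|\varphi m\|_1\le C^{N+1}|m|$.
\end{enumerate}
Complexes are completed in each cohomological degree separately.
\end{defi}

A tame map satisfies $\|\varphi m\|_t\le Ct^C\|m\|_{Ct^C}$, so it extends to the completions. Sums, compositions and tensor products of tame maps are tame. A filtered integral map has norm at most $1$ for every $\|\cdot\|_t$, and at most $1/t$ if it strictly lowers the weight.

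The sets $\{m:|m_N|\le\epsilon_N\text{ for all }N\}$, where $\epsilon_N\le1$ is decreasing and $\epsilon_N^{1/N}\to0$, and their scalar multiples are cofinal among the bounded subsets of $\wideparen{M}$. Since $\epsilon_{N+N'}^2\le\epsilon_N\epsilon_{N'}\le\epsilon_{\lceil (N+N')/2\rceil}$, the Ind-Banach space $\wideparen{M}\otimes_K\wideparen{M'}$ is the completion of $\bigoplus M_N\widehat{\otimes}M'_{N'}$, weighted by $N+N'$.

\begin{Lemma}\label{lem contraction}
Let $(M,d)$ be a complex of weighted spaces with $d$ filtered and integral, and let $d_0$ be the weight-preserving part of $d$. Assume that $d_0$ has a weight-preserving contraction $h_0$ with $\|h_0\|_1\le C$, where $C\ge1$. Then $d$ has a filtered tame contraction $h$, which is integral if $C=1$. If $M$ is a dg module over a dg algebra and $h_0$ is linear over it, then so is $h$.
\end{Lemma}
\begin{proof}
We have $[d,h_0]=1+u$, where $u=[d-d_0,h_0]$ strictly lowers the weight, has norm at most $C$, and commutes with $d$. Put $h=h_0\sum_{j\ge0}(-u)^j$. Then $[d,h]=1$, and on $M_N$ only the terms with $j\le N$ contribute.
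\end{proof}

In our applications, $(M,d_0)$ is a direct sum of complexes $R\otimes_{\ZZ}F$, where $R$ is a Banach space and $F$ is a bounded complex of finitely generated free abelian groups. Such an $F$ is a sum of shifts of $\ZZ$ and of complexes $\ZZ\xrightarrow{a}\ZZ$. Hence, if its cohomology is killed by an integer $m\ne0$, then $R\otimes_{\ZZ}F$ has a contraction of norm at most $|m|^{-1}$.

\subsection{Twisted enveloping algebras}
A \emph{frame} on an affinoid open $V\subset X$ consists of \'etale coordinates $z_1,\dots,z_n$ and of sections $e_1,\dots,e_r$ of $\widetilde{\LL}$ lifting a basis of $\LL$. We call $V$ \emph{small} if it has a frame. Small affinoids cover $X$ and are stable under passage to affinoid subdomains. Thus sheaves and their morphisms can be constructed on small affinoids, and we sheafify without further mention. Writing $\rho$ for the anchor, we have:
\[
\rho(e_a)=\sum_i\rho^i_a\partial_i,\qquad [e_a,e_b]=\sum_c\Gamma^c_{ab}e_c+\omega_{ab}\bc.
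\]
Fix a residue norm on $R=\OX(V)$. The operators $\partial^{[\beta]}=\partial^{\beta}/\beta!$ have norm at most $C^{|\beta|}$ for some $C$. After rescaling first the $z_i$ and then the $e_a$ by powers of $p$, all of $\partial^{[\beta]}$, $\rho^i_a$, $\Gamma^c_{ab}$ and $\omega_{ab}$ have norm at most $1$. We always assume that frames are normalized in this way.

By the PBW theorem, $U(V)=\bigoplus_{\nu}Re^{\nu}$. We weight it by the order $|\nu|$, with the maximum norm on the coefficients. The commutation relations show that multiplication is filtered and integral, as is the passage between left and right coefficients. We define $\wU(V)$ as the completion of $U(V)$.

\begin{obs}\label{obs frames}
Each algebra that we attach to a frame is free over $R$ on monomials in certain generators, is weighted by an order, and has a filtered integral product. A filtered homomorphism between two such algebras is tame provided that it is bounded in order zero and sends each generator of order $N\ge1$ to an element of norm at most $C^N$. The last condition is automatic if there are finitely many generators.
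\end{obs}

In particular, $\wU(V)$ is independent of the frame and functorial in $V$. For the trivial twist we get the sheaf of \cite{AW}. Let $K\{e\}$ be the completion of $K[e_1,\dots,e_r]$. Locally, $\wU$ is isomorphic to $\OX\otimes_KK\{e\}$ as a left $\OX$-module, and similarly on the right. Hence $\wU^e$ is flat over $\OX^e$ on both sides.

For a representation $\cE$, the left action on $\cE\otimes_{\OX}\wU$ is given by $v(\varepsilon\otimes u)=\nabla_v\varepsilon\otimes u+\varepsilon\otimes vu$. When dealing with $\cE$, we only use those $V$ on which it is free, and rescale the $e_a$ so that the connection matrices have norm at most $1$. The action is then integral. For a bimodule $\cM$ we put $\cE\otimes_{\OX}\cM=(\cE\otimes_{\OX}\wU)\otimes_{\wU}\cM$.

\subsection{The Koszul bimodule}
Let $\cA=\wedge^{\bullet}\LL^{\vee}$, with its Chevalley--Eilenberg differential $Q$, and let:
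\[
\mathcal{K}=\cA\otimes_{\OX}U,\qquad\cB=\mathcal{E}nd_{U^{\op}}(\mathcal{K})\supset\cA.
\]
In a frame, let $\xi^a$ be the dual basis of $\LL^{\vee}$ and $\iota_a=\partial/\partial\xi^a$. Then $\mathcal{K}=\wedge(\xi)\otimes_KU$, and $\cB=\operatorname{End}(\wedge(\xi))\otimes_KU$ has the $\OX$-basis $\xi^J\iota^Ie^{\nu}$.

A local $\OX$-linear splitting of the twist gives an $\LL$-connection on $U$, by left multiplication. Its covariant derivative is an element $D\in\cB$ of degree one:
\[
D=\sum_a\xi^ae_a-\sum_{a<b,\,c}\Gamma^c_{ab}\xi^a\xi^b\iota_c.
\]
We have $[D,a]=Qa$ for $a\in\cA$, and $D^2$ is the curvature $\omega=\sum_{a<b}\omega_{ab}\xi^a\xi^b\in\cA^2$. Changing the splitting by $\alpha\in\cA^1$ replaces $D$ by $D+\alpha$. We write $\wK=\cA\otimes_{\OX}\wU$, and $\wK^{\vee}$ for its dual as a right $\wU$-module.

\section{Hochschild (co)-homology with arbitrary coefficients}\label{ch coefficients}
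We now resolve $\wU$ by bimodules induced from $\OX^e$. This reduces Theorem \ref{A} to coherent duality for the diagonal, and takes the place of Kashiwara's equivalence.

\subsection{Resolutions of the diagonal}
Consider the graded bimodule:
\[
\cW=\wK^{\vee}\otimes_{\cA}\wK,\qquad\cW^{-j}=\wU\otimes_{\OX}\wedge^j\LL\otimes_{\OX}\wU=\wU^e\otimes_{\OX^e}\wedge^j\LL,
\]
with the map $\lambda\otimes k\mapsto(-1)^{|\lambda|}(\lambda\otimes Dk-\lambda D\otimes k)$. As $[D,\cA]$, $D^2$ and $\alpha$ lie in $\cA$, this map is well defined, has square zero, and does not depend on the splitting.

\begin{Lemma}\label{lem Spencer}
The evaluation map $\cW\to\wU$ is a quasi-isomorphism.
\end{Lemma}
\begin{proof}
On a small affinoid, its cone is the completion of the corresponding complex for $U$. Give $e^{\nu}\otimes e_I\otimes e^{\nu'}$ the weight $|\nu|+|I|+|\nu'|$. The differential is filtered and integral. Its weight-preserving part is $R$ tensored with the augmented Koszul complex of the sequence $e'_a-e''_a$ in $\ZZ[e',e'']$. Now apply Lemma \ref{lem contraction}.
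\end{proof}

\begin{Lemma}\label{lem diagonal}
On a small affinoid $V$, with diagonal $\Delta:V\to V^2$, the following hold:
\begin{enumerate}
\item $\OX$ is a perfect $\OX^e$-module, and for all $\cM\in\operatorname{D}(\OX^e)$ we have canonically:
\[
R\sHom_{\OX^e}(\OX,\cM)=\wedge^n\cT_X\Lot_{\OX^e}\cM[-n].
\]
\item $\OX\Lot_{\OX^e}\Delta^{-1}\OX_{V^2}=\OX$.
\item The Koszul complex of the elements $z_i\otimes1-1\otimes z_i\in\OX^e$ resolves a module $\OX\oplus\OX'$, and $R\sHom_{\OX^e}(\OX',\wU)=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
To a coherent sheaf $\mathcal{F}$ on $V^2$ attach the sheafification of $W\mapsto\mathcal{F}(W^2)$. This functor takes exact sequences to strictly exact ones. It sends $\OX_{V^2}$ to $\OX^e$ and $\Delta_*\OX$ to $\OX$. Since $\Delta$ is a regular immersion of affinoids, $\Delta_*\OX$ has a finite resolution by finite projective modules, whose dual resolves $\Delta_*\wedge^n\cT_X[-n]$. Applying our functor gives (i). Applying $\Delta^{-1}$ to the same resolution gives (ii).

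For (iii), the given elements form a regular sequence cutting out $V\times_{\mathbb{A}^n}V$, in which the diagonal is open and closed. Let $\OX'$ correspond to its complement. Choose $\varphi\in R\widehat{\otimes}R$ which is $0$ on the diagonal and $1$ on the complement. Then $1-\varphi$ kills $\OX'$. On the other hand, $\varphi$ acts on $U$ by an operator which strictly lowers the order and is bounded for $\|\cdot\|_1$. Its norm is less than $1$ for large $t$, so $1-\varphi$ is invertible on $\wU$. Hence $1-\varphi$ is both zero and invertible on $R\sHom_{\OX^e}(\OX',\wU)$.
\end{proof}

\subsection{The de Rham formula and duality}
For a $\wU$-bimodule $\cM$, the centralizer $\cM^{\OX}=\sHom_{\OX^e}(\OX,\cM)$ carries the flat $\LL$-connection $\nabla_vm=vm-mv$, and we have:
\begin{equation}\label{eq Hom W}
\sHom_{\wU^e}(\cW,\cM)=(\cA\otimes_{\OX}\cM^{\OX},[D,-])=\dR_{\LL}(\cM^{\OX}).
\end{equation}
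Let $\cM\to\mathcal{I}$ be a homotopically injective resolution of a complex of bimodules. By flatness, $\mathcal{I}$ is homotopically injective over $\OX^e$. So $R\sHom_{\OX^e}(\OX,\cM)$ is represented by the complex of flat connections $\mathcal{I}^{\OX}$, to which we may apply the exact functor $\dR_{\LL}$.

\begin{teo}\label{teo coefficients}
The $\wU^e$-module $\wU$ is perfect. For every $\cM\in\operatorname{D}(\wU^e)$ there are natural isomorphisms:
\[
\dR_{\LL}\bigl(R\sHom_{\OX^e}(\OX,\cM)\bigr)\cong\HH^{\bullet}(\wU,\cM)\cong\HH_{\bullet}(\wU,\cN^{-1}\otimes_{\OX}\cM)[-n-r].
\]
\end{teo}
\begin{proof}
The first isomorphism follows from Lemma \ref{lem Spencer} and \eqref{eq Hom W}. Each $\cW^{-j}$ is perfect by Lemma \ref{lem diagonal}(i) and flatness, and hence so is $\wU$. Therefore:
\[
\HH^{\bullet}(\wU,\cM)=\HH^{\bullet}(\wU,\wU^e)\Lot_{\wU^e}\cM,
\]
and it suffices to show that $\HH^{\bullet}(\wU,\wU^e)=\cN^{-1}\otimes_{\OX}\wU[-n-r]$ as a bimodule.

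By Lemma \ref{lem diagonal}(i), the complex $R\sHom_{\OX^e}(\OX,\wU^e)$ is $\wU\otimes_{\OX}\wedge^n\cT_X\otimes_{\OX}\wU$, placed in degree $n$. The isomorphism of that lemma is canonical. Hence, over $K[\epsilon]/\epsilon^2$, it commutes with conjugation by $1+\epsilon v$, for $v\in\widetilde{\LL}$. This conjugation acts on $\OX$ as $1+\epsilon\rho(v)$, so the connection is:
\[
\nabla_v(u'\otimes\vartheta\otimes u)=u'\otimes\vartheta\otimes vu-u'v\otimes\vartheta\otimes u+u'\otimes L_{\rho(v)}\vartheta\otimes u.
\]
The top term of its de Rham complex is $\wU\otimes_{\OX}\cN^{-1}\otimes_{\OX}\wU$. By Cartan's formula, the coboundaries in this term are generated by the same expressions, with $\vartheta\in\cN^{-1}$ and $\nabla_v\vartheta$ in place of $L_{\rho(v)}\vartheta$. They are killed by the bimodule map $u'\otimes\vartheta\otimes u\mapsto u'\cdot(\vartheta\otimes u)$ to $\cN^{-1}\otimes_{\OX}\wU$. In the resulting augmented complex, weight $j$-forms by their order plus $r-j$. The weight-preserving part is again the augmented Koszul complex of the $e'_a-e''_a$. By Lemma \ref{lem contraction}, the augmented complex is acyclic.
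\end{proof}

\begin{prop}\label{prop comparison PV}
If $X$ is separated and the twist is trivial, then $\HH^{\bullet}(\wU,\cM)$ and $\HH_{\bullet}(\wU,\cM)$ agree with the inner Hochschild complexes of \cite[Section 5.5]{PV1}, for all $\cM\in\operatorname{D}(\wU^e)$.
\end{prop}
\begin{proof}
Let $\wideparen{E}$ be the bi-enveloping algebra of \cite{PV1}, and put:
\[
\cM^{\dagger}=\Delta^{-1}\wideparen{E}\Lot_{\wU^e}\cM=\Delta^{-1}\OX_{X^2}\Lot_{\OX^e}\cM.
\]
By \cite[Section 3.5]{PV1}, $\Delta^{-1}$ commutes with $R\sHom$ and $\Lot$ on complexes supported on the diagonal. So the complexes defined there are $R\sHom_{\Delta^{-1}\wideparen{E}}(\wU^{\dagger},\cM^{\dagger})$ and the analogous tensor product. By extension of scalars, these are our $\HH^{\bullet}(\wU,\cM^{\dagger})$ and $\HH_{\bullet}(\wU,\cM^{\dagger})$. By Lemma \ref{lem diagonal}(ii), the cone of $\cM\to\cM^{\dagger}$ is killed by $\OX\Lot_{\OX^e}-$, and by part (i) it is also killed by $R\sHom_{\OX^e}(\OX,-)$. The resolution $\cW$ shows that both of its Hochschild complexes vanish.
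\end{proof}

\section{Polydifferential cochains and Koszul duality}\label{ch cochains}
In this chapter we construct a sheaf of dg algebras $\wP$ which represents $\HH^{\bullet}(\wU)$ together with its cup product. It consists of Hochschild cochains of the curved algebra $(\cA,Q,\omega)$, in the sense of \cite{PP}, subject to a growth condition.

\subsection{Cochains of the curved algebra}\label{sec cochains}
A \emph{cochain} of arity $k$ is a bounded map from $\cA[1]^{\otimes k}$ to $\cB$, or to a graded $\cB$-bimodule. Finite sums of $\cB$-valued cochains form an algebra under the cup product, which is dual to deconcatenation. Let $\tau:\cA[1]\to\cA$ be the tautological cochain, of degree one.

Fix a local splitting and put $\Theta=D+\tau$. The cochain $\Theta^2=\omega+Q\circ\tau+\tau^2$ takes values in $\cA$. So there is a unique coderivation $b$ of the tensor coalgebra on $\cA[1]$ whose transpose satisfies $b^*\tau=-\Theta^2$. We set:
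\[
d=b^*+[\Theta,-].
\]
From $b^*\Theta=-\Theta^2$ we get $(b^*)^2\tau=0$. Hence $b^2=0$ and $d^2=0$.

For $\alpha\in\cA^1$, let $\gamma_{\alpha}$ insert any number of copies of $\alpha$ among the arguments of a cochain, in all possible ways. This is an algebra automorphism, with $\gamma_{\alpha}\gamma_{\alpha'}=\gamma_{\alpha+\alpha'}$ and $\gamma_{\alpha}\tau=\tau+\alpha$. It takes $\Theta$ to $(D+\alpha)+\tau$, so it intertwines the differentials of the two splittings. We use the $\gamma_{\alpha}$ to glue the local complexes.

The \emph{internal degree} $q$ of a cochain is its degree minus its arity. For a fixed splitting we have $d=\delta+d_1+d_2$. The Hochschild differential $\delta$ raises the arity by one and preserves $q$. The operator $d_1$, induced by $Q$ and $[D,-]$, preserves the arity and raises $q$ by one. The operator $d_2$ inserts $\omega$, lowers the arity by one and raises $q$ by two.\bigskip

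Let $\Diff$ be the sheaf of differential operators on $\cA$, and let $\Diff^+$ consist of those which kill $1$. In a frame, $\Diff^+$ has the $\cA$-basis $\partial^{[\beta]}\iota^I$, with order $|\beta|+|I|\ge1$. Any $T\in\Diff$ acts on $\cA$-valued cochains by composition. This operator $T_*$ commutes with $b^*$ and $\gamma_{\alpha}$, and it is a derivation of the cup product if $T$ is a derivation. Put $\widehat{T}=T_*\tau$. On $\cA$-valued cochains we have $d=b^*+Q_*+[\tau,-]$. Hence:
\begin{equation}\label{eq dT}
\begin{gathered}
d\widehat{T}=\widehat{[Q,T]}-(-1)^{|T|}T(\omega)+\bigl([\tau,\widehat{T}]-(-1)^{|T|}T_*(\tau^2)\bigr),\\
\gamma_{\alpha}\widehat{T}=\widehat{T}+T(\alpha).
\end{gathered}
\end{equation}
Let $T\in\Diff^+$. Since $\tau^2=\frac12[\tau,\tau]$, the Leibniz rule shows that the term in parentheses is an $\cA$-linear combination of brackets $[\widehat{T'},\widehat{T''}]$ with $T',T''\in\Diff^+$. It vanishes if $T$ is a derivation. For a derivation $T$, we also have on $\cA$-valued cochains:
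\begin{equation}\label{eq connection}
[d,T_*]=[Q,T]_*-(-1)^{|T|}[\widehat{T},-].
\end{equation}

\begin{defi}
Let $\cP$ be the algebra of cochains generated by $\cA$ and by the $\widehat{T}$ with $T\in\Diff^+$. Let $\cC$ be the algebra generated by $\cP$ and $\cB$.
\end{defi}

Thus $\cP$ is the tensor algebra of $\Diff^+[-1]$ over its central subalgebra $\cA$. For $\phi\in\cP$ we have $[e_a,\phi]=\rho(e_a)_*\phi$ and $[\iota_a,\phi]=(\iota_a)_*\phi$. So $\cC(V)$ has the $R$-basis:
\begin{equation}\label{eq monomials}
\xi^J\,\widehat{T}_1\cdots\widehat{T}_k\,\iota^Ie^{\nu},
\end{equation}
where the $T_j$ run through the basis of $\Diff^+$. The \emph{order} $N$ of this monomial is the sum of $|I|+|\nu|$ and the orders of the $T_j$. We also put $\ell=|\nu|$.

\begin{Lemma}\label{lem integrality}
Weight $\cC(V)$ by the order.
\begin{enumerate}
\item $\cP\subset\cC$ are dg algebras, whose product and differential are filtered and integral. Changes of frame and restriction maps are tame.
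\item The differential raises $\ell$ by at most one. The part which raises $\ell$ is the component $\kappa=\sum_ae_a\,\partial/\partial\iota_a$ of $d_1$, acting on the factor $\iota^Ie^{\nu}$ with the $e_a$ treated as commuting variables.
\end{enumerate}
\end{Lemma}
\begin{proof}
The Leibniz rule for divided powers has integer coefficients. So the product of $\Diff$ is filtered and integral, and $Q$ and $\rho(e_a)$ have norm at most one. The commutation rules above then give the claim about the product of $\cC$. The claims about the derivation $d$ can be checked on generators. They follow from $d|_{\cA}=Q$, from \eqref{eq dT}, and from:
\[
de_a=[D,e_a]-\widehat{\rho(e_a)},\qquad d\iota_a=e_a-\sum_{b,c}\Gamma^c_{ab}\xi^b\iota_c+\widehat{\iota}_a.
\]
A basis element of $\Diff^+$ of order $N$ is a product of $N$ derivations from a fixed finite set, divided by $\beta!$. Thus it has norm at most $C^N$ in any other frame. We conclude by Remark \ref{obs frames} and the formula for $\gamma_{\alpha}\widehat{T}$.
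\end{proof}

We obtain sheaves of dg algebras $\wP\subset\wC$. Besides the order, we will use the weights:
\[
w_1=2N+\ell-q-k+r,\qquad w_2=N+\ell-2q+2r.
\]
As $k,\ell\le N$ and $-N\le q\le r$, both lie between $N$ and $4N+2r$. They therefore give the same completions and the same tame maps as $N$. By Lemma \ref{lem integrality}, $d$ is filtered for $w_1$, with weight-preserving part $\kappa$. For $w_2$, the operator $\delta$ is filtered, while $d_1$ and $d_2$ strictly lower the weight.

\subsection{Comparison with Hochschild cohomology}
For a representation $\cE$ and a dg $\cA$-module $\mathcal{F}$, we write $\mathcal{F}(\cE)=\dR_{\LL}(\cE)\otimes_{\cA}\mathcal{F}$.

\begin{Lemma}\label{lem P to C}
The inclusion $\wP(\cE)\to\wC(\cE)$ is a quasi-isomorphism.
\end{Lemma}
\begin{proof}
The inclusion is split in each degree. The quotient $\cC(V)/\cP(V)$ is spanned by the monomials \eqref{eq monomials} with $\iota^Ie^{\nu}\ne1$. With the differential $\kappa$, it is $\cP(V)$ tensored with the positive part of the Koszul complex $\wedge(\iota)\otimes\ZZ[e]$, which is acyclic. Lemma \ref{lem contraction} for $w_1$ gives an $\cA$-linear tame contraction of the quotient. Being linear, it extends to the tensor product with $\dR_{\LL}(\cE)$.
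\end{proof}

\begin{prop}\label{prop Koszul}
There is a canonical isomorphism $\wP(\cE)\cong\HH^{\bullet}(\wU,\cE\otimes_{\OX}\wU)$ in the derived category. For $\cE=\OX$ it is an isomorphism of unital algebras.
\end{prop}
\begin{proof}
By Lemma \ref{lem P to C}, we may work with $\wC(\cE)$.

\emph{Step 1: Truncated bar resolutions.} Consider the bimodules:
\[
\Br_k=\wK^{\vee}\otimes_K\cA[1]^{\otimes k}\otimes_K\wK.
\]
A bimodule map $\Br_k\to\cM$ is the same as a cochain of arity $k$ with values in $\wK\otimes_{\wU}\cM\otimes_{\wU}\wK^{\vee}$. The cochains $\phi$ such that $\phi$ and $d\phi$ have no components of arity greater than $m$ form a subcomplex, stable under the $\gamma_{\alpha}$ and natural in $\cM$. It is corepresented by a bounded complex $\Br^{(m)}$ of bimodules on $X$, given locally by:
\[
\Br^{(m)}=\Br_0\oplus\dots\oplus\Br_{m-1}\oplus(\Br_m/\delta\Br_{m+1}).
\]
In particular $\Br^{(0)}=\cW$. Now $(\Br_{\bullet},\delta)$ is the two-sided bar complex over $\cA$, and locally $\wK\cong\cA\otimes_KK\{e\}$ as an $\cA$-module. So the augmented complex $(\Br_{\bullet},\delta)\to\cW$ has a local left $\wU$-linear contraction. It follows that the terms of $\Br^{(m)}$ are flat left modules. Filtering by the internal degree, which takes finitely many values, we also see that $\Br^{(m)}\to\cW$ is a quasi-isomorphism. Thus $\Br^{(m)}$ resolves $\wU$.

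Take $\cM=\cE\otimes_{\OX}\wU$, and let $\wC^{(m)}\subset\wC(\cE)$ be defined by the same condition on arities. Since the $\partial^{[\beta]}$ have norm at most one, its sections are cochains of the above kind. We get maps, compatible with increasing $m$:
\begin{equation}\label{eq zigzag}
\wC(\cE)\longleftarrow\wC^{(m)}\longrightarrow R\sHom_{\wU^e}(\Br^{(m)},\cM)=\HH^{\bullet}(\wU,\cM).
\end{equation}
We claim that both are quasi-isomorphisms for $m\ge n$. This is local, so we fix a frame and a basis of $\cE$. Then $\cC(\cE)$ is a sum of copies of $\cC$, with the same $\delta$ and $d_2$. The connection adds to $d_1$ an integral operator which strictly lowers $w_2$.

\emph{Step 2: The Hochschild differential.} Antisymmetrization in the coordinates $z_i$, together with the inclusion $\wU\subset\wK$, gives the usual map from a Koszul complex to the bar complex:
\begin{equation}\label{eq Koszul to bar}
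\wK^{\vee}\otimes_K\wedge^{\bullet}(K^n)\otimes_K\wU\longrightarrow(\Br_{\bullet},\delta).
\end{equation}
Restriction along it is a chain map:
\[
\res:(\cC,\delta)\longrightarrow\Bigl(\wedge(\xi,\theta)\otimes_KU,\ \sum_i\theta_i[z_i,-]\Bigr),
\]
where $\theta_1,\dots,\theta_n$ are odd variables of arity one. It kills the monomial \eqref{eq monomials} unless $I=\varnothing$ and each $T_j$ is some $\partial_{i_j}$. In that case the image is $\pm\xi^J\theta_{i_1}\cdots\theta_{i_k}e^{\nu}$. Giving $\theta_i$ order one, $\res$ preserves $w_2$, and the differential of its target strictly lowers $w_2$.

Let $G=\ZZ[z]\otimes\wedge(\xi)$. The $w_2$-preserving part of $(\cC(V),\delta)$ is $\cA(V)[e]$ tensored with the integer span of the $\widehat{T}_1\cdots\widehat{T}_k\iota^I$. By the Leibniz rule, this span is the graded dual of the normalized bar complex computing:
\[
\operatorname{Tor}^G(\ZZ,\wedge(\xi))=\operatorname{Tor}^{\ZZ[z]}(\ZZ,\ZZ)=\wedge^{\bullet}(\ZZ^n).
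\]
This isomorphism is induced by antisymmetrization. Hence the weight-preserving part of the cone of $\res$ is acyclic over $\ZZ$, and Lemma \ref{lem contraction} applies with $C=1$. So $\res$ is a homotopy equivalence, with filtered integral inverse and homotopies. In particular, there is a filtered integral operator $h$, lowering the arity by one, such that $[\delta,h]=1$ in arities greater than $n$.

\emph{Step 3: The maps in \eqref{eq zigzag}.} In arity $m\ge n$, the operator $1-h\delta$ projects onto $\ker\delta$. So $\wC^{(m)}$ is a direct summand of $\wC(\cE)$ in each degree, and $h$ induces a contraction $\bar h$ for $\delta$ on the quotient. On the quotient we have $[d,\bar h]=1+[d_1+d_2,\bar h]$. The last term has norm at most $1/t$ for the quotient seminorm of $\|\cdot\|_t$. Hence $[d,\bar h]$ is invertible, and the quotient is contractible. This deals with the left map.

For the right map, filter by the internal degree. The filtration is finite, so we may replace $d$ by $\delta$. The source of \eqref{eq Koszul to bar} is a bounded complex of finite free bimodules, induced from copies of the Koszul complex of Lemma \ref{lem diagonal}(iii). It resolves $\cW\oplus\cW'$, where $\cW'$ is induced from copies of $\OX'$, so that $R\sHom_{\wU^e}(\cW',\cM)=0$. Thus its map to $(\Br^{(m)},\delta)$ becomes an isomorphism under $R\sHom_{\wU^e}(-,\cM)$. This identifies the map in question with $\res$ on $\wC^{(m)}$, which is a quasi-isomorphism by Step 2 and the existence of $\bar h$.

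\emph{Step 4: Products.} Take $\cE=\OX$. The cup product of cochains is natural in the coefficient bimodules and adds arities. It is therefore induced by a chain map:
\[
\Br^{(2n)}\to\Br^{(n)}\otimes_{\wU}\Br^{(n)}.
\]
The augmentations correspond to the cochain $1$, so this map is compatible with them. By flatness, it represents the unit isomorphism $\wU\cong\wU\Lot_{\wU}\wU$. Hence \eqref{eq zigzag} takes the product $\wC^{(n)}\otimes_K\wC^{(n)}\to\wC^{(2n)}$ to the product on $\HH^{\bullet}(\wU)$ induced by $\Lot_{\wU}$, which is the cup product.
\end{proof}

\section{The Poisson complex}\label{ch Poisson}
We next write $\cP$ as a symmetric algebra on a dg Lie algebra, and show that this Lie algebra retracts tamely onto its part of order one. That part generates the Poisson complex.

\subsection{A dg Lie algebra of cochains}
Let $\widetilde{\fg}\subset\cP$ be the Lie subalgebra generated by $\cA$ and the $\widehat{T}$. Let $\widetilde{\fh}\subset\widetilde{\fg}$ be the part of order at most one, which is spanned by $\cA$ and the $\widehat{T}$ with $T$ a derivation. By \eqref{eq dT}, both are stable under $d$ and $\gamma_{\alpha}$. We put:
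\[
\fg=\widetilde{\fg}/\cA,\qquad\fh=\widetilde{\fh}/\cA.
\]
These dg $\cA$-modules do not depend on the twist, and $\fh$ is locally free of finite rank. A splitting identifies $\fg$, without its differential, with the free Lie algebra on $\Diff^+[-1]$ inside $\cP$. Writing $\bc$ for $1\in\cA\subset\widetilde{\fh}$, we have commutative dg algebras:
\[
\cV=\Sym_{\cA}(\widetilde{\fh})/(\bc-1)\ \subset\ \cS=\Sym_{\cA}(\widetilde{\fg})/(\bc-1).
\]
In a frame, choose a homogeneous $\ZZ$-basis of the Lie elements of the free ring on the basis cochains $\widehat{T}$. It is an orthonormal $\cA$-basis of $\fg\subset\cP$. We weight $\cS(V)$ by the order, and use the monomials in this basis to define the norm.

\begin{Lemma}\label{lem Poisson}
There is a canonical isomorphism of dg $\cA$-algebras $\Pois(Y)\cong\wV$. It induces $\Pois(Y,\cE)\cong\wV(\cE)$.
\end{Lemma}
\begin{proof}
This is a twisted form of the Legendre transform of \cite{MX}. In a frame, the $e_a$ define fiber coordinates $\eta_a$ on $Y$. Identify $\xi^a$ with $\partial/\partial\eta_a$ and put $\theta_i=\partial/\partial z_i$. The sections of $\Pois(Y)$ over $V$ are the completion of $\cA(V)[\eta,\theta]$, and:
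\[
\Pi=\sum_{a,i}\rho^i_a\xi^a\theta_i+\sum_{a<b,\,c}\Gamma^c_{ab}\xi^a\xi^b\eta_c+\omega.
\]
The differential $d_{\Pi}$ restricts to $Q$ on $\cA$, and satisfies:
\[
d_{\Pi}\eta_b=\sum_a\Bigl(\sum_c\Gamma^c_{ab}\eta_c+\omega_{ab}\Bigr)\xi^a-\sum_i\rho^i_b\theta_i,\qquad d_{\Pi}\theta_i=-\frac{\partial\Pi}{\partial z_i}.
\]
Send $\eta_a\mapsto-\widehat{\iota}_a$ and $\theta_i\mapsto\widehat{\partial}_i$. As $Q=\sum\rho^i_a\xi^a\partial_i-\sum_{a<b}\Gamma^c_{ab}\xi^a\xi^b\iota_c$, these two formulas become \eqref{eq dT} for $T=-\iota_b$ and $T=\partial_i$.

For a fixed splitting, this map sends a fiberwise linear function to minus the corresponding contraction, and a fiberwise linear vector field to its Lie derivative on $\cA$. So it depends only on the splitting. Changing the splitting by $\alpha=\sum\alpha_a\xi^a$ gives $\eta_a=\eta'_a-\alpha_a$ and $\theta_i=\theta'_i+\partial_i\alpha$, which agrees with $\gamma_{\alpha}$ by \eqref{eq dT}. Finally, the differential of $\Pois(Y,\cE)$ on a section of $\cE$ is $\sum\xi^a\nabla_{e_a}$, which gives the last claim.
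\end{proof}

For a fixed splitting, $\cP$ is the enveloping algebra of $\fg$ over $\cA$. It is a cocommutative Hopf algebra with an integral coproduct. Denote convolution by $*$ and the counit by $\epsilon$. The Eulerian idempotent:
\[
\mathsf{e}=\log_*(\operatorname{id})=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}(\operatorname{id}-\epsilon)^{*j}
\]
projects $\cP$ onto $\fg$, and has norm at most $k$ in arity $k$. We refer to \cite[Section 4.5]{Lod} for these operators.

\begin{Lemma}\label{lem sym}
Symmetrization $\cS\to\cP$ is an isomorphism of dg $\cA$-modules. Both it and its inverse are tame.
\end{Lemma}
\begin{proof}
It is bijective by the PBW theorem. It commutes with $d$ and $\gamma_{\alpha}$, because these are a derivation and an automorphism preserving $\widetilde{\fg}$. It preserves the order, and its denominators in order $N$ divide $N!$. Its inverse is $\sum_m\mathsf{e}^{*m}/m!$, computed among maps from the coalgebra $\cP$ to the algebra $\cS$. In order $N$ only $m\le N$ contribute, and the norm is at most $p^N2^N$.
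\end{proof}

\subsection{The Adams operation}
Denominators that grow with the arity could accumulate too quickly in a perturbation series. We therefore do not contract $\fg/\fh$ directly, and work first in the tensor algebra.

\begin{prop}\label{prop Adams}
On a small affinoid, $\fg/\fh$ has an $\cA$-linear tame contraction.
\end{prop}
\begin{proof}
The complex does not depend on the twist, so we may assume that $\omega=0$. Then $d$ preserves $\fg\subset\cP$, and $\cP$ is a dg Hopf algebra. Hence $\mathsf{e}$ and $\psi=\operatorname{id}^{*p}$ are $\cA$-linear chain maps. The map $\psi$ is integral, preserves $w_2$, and equals $p$ on $\fg$.

Consider $\psi-p$ on $\cP'=\cP/\widetilde{\fh}$, weighted by $w_2$. The weight-preserving part of $\cP'$ is $\cA(V)\otimes\bigoplus_{N\ge2}F_N$, where $F_N$ is the integer span of the words $\widehat{T}_1\cdots\widehat{T}_k$ of order $N$, with the differential $\delta$. The sum of all $F_N$ is the cobar complex computing:
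\[
\operatorname{Ext}_{\ZZ[z]\otimes\wedge(\xi)}(\ZZ,\ZZ)=\wedge(\widehat{\partial}_1,\dots,\widehat{\partial}_n)\otimes\ZZ[\widehat{\iota}_1,\dots,\widehat{\iota}_r].
\]
So $\operatorname{H}(F_N)$ is free, and it is spanned by products of $N$ primitive cocycles. The map $\psi$ sends such a product to a signed sum of $p^N$ rearrangements, each of which is cohomologous to it. Thus $\psi-p$ acts on $\operatorname{H}(F_N)$ as $p^N-p$, and this integer kills the cohomology of the cone of $\psi-p$ on $F_N$.

For every $N\ge2$ we have $|p^N-p|=1/p$. Lemma \ref{lem contraction}, with $C=p$, gives an $\cA$-linear tame contraction of the cone of $\psi-p$ on $\cP'$. In particular, there are tame linear maps $\chi$ and $H$ with:
\[
1-\chi\circ(\psi-p)=[d,H].
\]
The subcomplex $\fg/\fh\subset\cP'$ is killed by $\psi-p$, and $\mathsf{e}$ induces a tame chain retraction onto it. So $\mathsf{e}H$ is the required contraction.
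\end{proof}

\begin{coro}\label{coro V to S}
On a small affinoid, $\cV\to\cS$ has an $\cA$-linear tame homotopy inverse, with $\cA$-linear tame homotopies.
\end{coro}
\begin{proof}
Lift the contraction of $\widetilde{\fg}/\widetilde{\fh}=\fg/\fh$ to a tame linear map $h$ on $\widetilde{\fg}$ which vanishes on $\widetilde{\fh}$. Then $[d,h]$ is a projector with kernel $\widetilde{\fh}$. If $\mathfrak{n}$ is its image, we have $\cS=\bigoplus_j\cV\otimes_{\cA}\Sym^j(\mathfrak{n})$ as complexes. Let $\operatorname{pr}_j$ be the projections. Expanding each factor of a monomial shows that they are tame with a constant independent of $j$, and that $\operatorname{pr}_j$ vanishes in orders less than $j$. Extend $h$ to a derivation of $\cS$, which is again tame. Then $[d,h]=\sum_jj\operatorname{pr}_j$, and so:
\[
1-\operatorname{pr}_0=\Bigl[d,\ \sum_{j\ge1}\frac1j\,h\operatorname{pr}_j\Bigr].\qedhere
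\]
\end{proof}

\begin{teo}\label{teo additive}
For every representation $\cE$ there are canonical isomorphisms:
\[
\Pois(Y,\cE)\cong\HH^{\bullet}(\wU,\cE\otimes_{\OX}\wU),\qquad\pi_*(\Omega_Y^{-\bullet},\partial_{\Pi})\cong\HH_{\bullet}(\wU).
\]
\end{teo}
\begin{proof}
By Lemma \ref{lem Poisson}, Corollary \ref{coro V to S} and Lemma \ref{lem sym}, the globally defined maps:
\[
\Pois(Y,\cE)\to\wV(\cE)\to\wS(\cE)\to\wP(\cE)
\]
are quasi-isomorphisms. Proposition \ref{prop Koszul} gives the first claim. Together with Theorem \ref{teo coefficients}, it yields $\HH_{\bullet}(\wU)\cong\Pois(Y,\cN)[n+r]$.

We have $\pi^*\cN=\Omega_Y^{n+r}$. With respect to the coordinates $(z,\eta)$, the Hamiltonian vector field of $z_i$ has divergence zero, and that of $\eta_a$ has divergence $\sum_b\Gamma^b_{ab}+\sum_i\partial_i\rho^i_a$. The latter is the connection form of $\cN$. So $\pi^*\cN$ is the canonical bundle with its Poisson module structure by Lie derivatives. For this module, the contraction $\wedge^j\cT_Y\otimes\Omega_Y^{n+r}\cong\Omega_Y^{n+r-j}$ identifies the Poisson differential with $\partial_{\Pi}$, up to a sign depending on $j$ \cite[Section 4]{ELW}.
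\end{proof}

\section{The cup product}\label{ch product}
Symmetrization is the only map in the proof of Theorem \ref{teo additive} that fails to respect products. In this last chapter we correct it.

\subsection{Convergent solutions of the Kashiwara--Vergne equations}
Call a series in $\mathbb{Q}_p\langle\!\langle x,y\rangle\!\rangle$ \emph{convergent} if its coefficients in degree $m$ are bounded by $C^{m+1}$ for some $C$. The following series are convergent:
\[
Z=\log(e^xe^y),\qquad f(x)=\frac12\log\frac{\sinh(x/2)}{x/2},\qquad g(x)=xf'(x).
\]
Let $E$ be the derivation which multiplies a word by its length, and write $\equiv$ for congruence modulo commutators in each degree. For a Lie series $A$, define $\partial_xA$ and $\partial_yA$ by $A=(\partial_xA)x+(\partial_yA)y$. The derivative of $A$ with respect to $x$ in the direction $u$ is then $(\partial_xA)(\ad x,\ad y)u$.

\begin{prop}\label{prop KV}
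There are convergent Lie series $A,B$ such that the derivation $v$ with $v(x)=[x,A]$ and $v(y)=[y,B]$ satisfies:
\begin{equation}\label{eq KV}
v(Z)=EZ-Z,\qquad(\partial_xA)x+(\partial_yB)y\equiv g(x)+g(y)-g(Z).
\end{equation}
\end{prop}
\begin{proof}
By \cite[Section 3.2]{APS}, for every prime $p$ there is a Drinfeld associator $\Phi$ over $\mathbb{Q}_p$, with coupling constant $1$, whose coefficients in degree $m$ have valuation at least $-mp/(p-1)^2$. Put:
\[
G_1=\Phi(x,-x-y),\qquad G_2=e^{-(x+y)/2}\Phi(y,-x-y).
\]
By \cite[Section 2.1]{AET}, the automorphism $\mu$ with $\mu(x)=G_1xG_1^{-1}$ and $\mu(y)=G_2yG_2^{-1}$ solves the Kashiwara--Vergne problem. This means that $\mu(Z)=x+y$ and that the Jacobian of $\mu$ is a coboundary. By \cite[Sections 5, 6]{AT}, the derivation $v=E-\mu^{-1}E\mu$ then satisfies \eqref{eq KV}, with $g$ replaced by a series whose even part is $g$. Here $A$ is normalized to have no term $x$, and $B$ to have no term $y$. Up to this normalization, a direct calculation gives:
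\[
A=\mu^{-1}\bigl((EG_1)G_1^{-1}\bigr),\qquad B=\mu^{-1}\bigl((EG_2)G_2^{-1}\bigr).
\]
After rescaling $x$ and $y$ by a power of $p$, the $G_i$ have coefficients in $\ZZ_p$ and constant term $1$. Then $\mu$ and $\mu^{-1}$ preserve $\ZZ_p\langle\!\langle x,y\rangle\!\rangle$. So $A$ and $B$ are convergent.

The involution $(x,y)\mapsto(-y,-x)$ commutes with $E$ and sends $Z$ to $-Z$. Thus the pair $(B(-y,-x),A(-y,-x))$ satisfies the same equations, with the odd part of the series reversed in sign. The average of the two pairs satisfies \eqref{eq KV}.
\end{proof}

For a Lie series $A$ and a variable $s$, put $A_s=s^{-1}A(sx,sy)$. Let $v_s$ be the derivation attached to $(A_s,B_s)$, and set:
\[
\lambda_s=f(sx)+f(sy)-f(sZ_s)+f(Z_s).
\]
Then $\lambda_0=f(x+y)$ and $\lambda_1=f(x)+f(y)$. The first equation in \eqref{eq KV} says that $(\partial_s-v_s)Z_s=0$. Also, $v_sf(sx)$ and $v_sf(sy)$ are commutators. Hence $(\partial_s-v_s)\lambda_s\equiv s^{-1}(g(sx)+g(sy)-g(sZ_s))$, and the second equation gives:
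\begin{equation}\label{eq lambda}
(\partial_s-v_s)\lambda_s=(\partial_xA_s)x+(\partial_yB_s)y+\sum_{w,w'}c_{w,w'}(s)[w,w'].
\end{equation}
Here $w,w'$ run over words. A word differs from a chosen cyclic rotation of it by a single commutator. So we can take $c_{w,w'}$ to be a polynomial of degree at most $m$, with coefficients bounded by $C^{m+1}$, where $m$ is the length of $ww'$.

\subsection{A Thom--Sullivan resolution}
The contractions of Proposition \ref{prop Adams} exist only locally. To interpolate between them, fix an admissible cover of $X$ by small affinoids $V_i$. For a nonempty finite set $\sigma$ of indices, let $V_{\sigma}=\bigcap_{i\in\sigma}V_i$, and let $\Omega_{\sigma}$ be the algebra of polynomial forms on the affine space $\mathbb{A}_{\sigma}=\{\sum_{i\in\sigma}t_i=1\}$. We weight $\Omega_\sigma$ by the polynomial degree after eliminating one of the $t_i$.

For a complex of sheaves $\mathcal{F}$, let $\TS(\mathcal{F})$ be the complex whose sections on $W$ are the families of sections $a_{\sigma}$ of $\mathcal{F}\otimes_K\wideparen{\Omega}_{\sigma}$ on $W\cap V_{\sigma}$ which are compatible with restriction to faces. If $\mathcal{F}$ is a dg algebra, then $\mathcal{F}\to\TS(\mathcal{F})$ is a map of dg algebras.

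\begin{Lemma}\label{lem TS}
On $V_i$, the map $\mathcal{F}\to\TS(\mathcal{F})$ is a homotopy equivalence, with inverse $a\mapsto a_{\{i\}}$.
\end{Lemma}
\begin{proof}
Pull back $a_{\sigma\cup\{i\}}$ along the map $\mathbb{A}^1\times\mathbb{A}_{\sigma}\to\mathbb{A}_{\sigma\cup\{i\}}$ which joins the vertex $i$ to $\mathbb{A}_{\sigma}$ by straight lines. Then integrate from $0$ to $1$ along $\mathbb{A}^1$. This operation is tame because $|1/m|\le m$, and it is compatible with faces. By Stokes' formula, it is a homotopy between the identity and $a\mapsto a_{\{i\}}$.
\end{proof}

\subsection{The Duflo map}\label{sec Duflo}
On each $V_i$, choose an $\cA$-linear tame map $h_i:\fg/\fh\to\fg$ lifting a contraction $\bar h_i$ of $\fg/\fh$. By linearity, it is defined and tame on every affinoid subdomain. We work on a small affinoid $V\subset V_{\sigma}$, and extend scalars to $\Lambda=\cA(V)\otimes_K\Omega_{\sigma}$.

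On $(\fg/\fh)_{\Lambda}$, the chain map $[d,\sum t_i\bar h_i]=1+\sum dt_i\,\bar h_i$ is inverted by a finite geometric series. We define tame $\Lambda$-linear endomorphisms of $\fg_{\Lambda}$ by:
\[
h=\Bigl(\sum t_ih_i\Bigr)\Bigl(1+\sum dt_i\,\bar h_i\Bigr)^{-1},\qquad\varpi=1-[d,h],
\]
where $h$ is precomposed with the quotient map. Then $\varpi$ is a chain map which projects onto the finite free module $\fh_{\Lambda}$. For a linear endomorphism $\varphi$ of $\fg_{\Lambda}$, let $\Tr\varphi\in\Lambda$ be the trace of $\varpi\varphi$ on $\fh_{\Lambda}$. This is a chain map. If $\varphi,\varphi'$ are closed of degree zero, then $\Tr(\varphi\varpi\varphi')=\Tr(\varphi'\varpi\varphi)$, and hence:
\begin{equation}\label{eq trace}
\Tr[\varphi,\varphi']=d\Tr(\varphi h\varphi'-\varphi'h\varphi).
\end{equation}

By a \emph{function} with values in a dg $\Lambda$-module $M$, we mean an $\cA$-linear map:
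\[
\Sym_{\cA}(\widetilde{\fg})\otimes_{\cA}\Sym_{\cA}(\widetilde{\fg})\to M.
\]
We think of it as a formal power series $F(x,y)$ on $\widetilde{\fg}\times\widetilde{\fg}$, namely its value on $e^x\otimes e^y$. Functions form a complex, and they are multiplied by convolution. The coordinates $x,y$ are the two projections to $\widetilde{\fg}$, and they are closed of degree zero. For $\fg_{\Lambda}$-valued functions $a,b$, let $v(a,b)F$ be the derivative of $F$ along the vector field $([x,a],[y,b])$. This operation is compatible with the differentials in $a$, $b$ and $F$. By the chain rule, $v(A_s,B_s)$ acts on series in $x,y$ as $v_s$. Inside $\Tr$, a series in $x,y$ is always evaluated at $\ad x,\ad y$.

Symmetrization is the $\cP$-valued function $e^x$ of one variable. We define:
\[
j(x)=\exp\Tr f(x),\qquad\Duf_{\sigma}=j(x)e^x:\cS\to\cP\otimes_K\Omega_{\sigma}.
\]
The next lemma shows that this is well defined, and supplies the estimates that we need. We give $\bc\in\Sym(\widetilde{\fg})$ and the variable $s$ weight one.

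\begin{Lemma}\label{lem functions}
The following hold:
\begin{enumerate}
\item Tame functions are stable under products, under composition with tame linear maps, and under $v(a,b)$ for tame $a,b$. The exponential of a tame $\Lambda[s]$-valued function without constant term is tame.
\item A convergent series in $x,y$ defines a tame function, and so does its trace. The functions $\Tr(whw')$ are tame with a constant independent of the words $w,w'$, and vanish in weights less than the length of $ww'$.
\item The function $e^{Z_s}$ factors through $\cS\otimes_{\cA}\cS$. This property is preserved by multiplication by $a$ and by $v(a,b)$, if $a,b$ depend only on the images of $x,y$ in $\fg$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The product and coproduct of $\Sym(\widetilde{\fg})$, the bracket, and the products of $\cP$ and $\Lambda$ are filtered and integral. The first operations in (i) are finite compositions of these with tame maps. If $F$ is tame without constant term, then on weight $N$ its values have weight at most $CN$ and its norm is at most $C^N$, for some $C$. The same bounds hold for every power $F^m$, and $F^m$ vanishes in weights less than $m$. As $|1/m!|\le p^m$, the function $\exp F$ is tame.

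A word of length $m$ in $x,y$, or in $\ad x,\ad y$, defines an integral filtered map which vanishes in weights less than $m$. The traces in (ii) involve in addition one application of $\varpi$, and at most one of $h$. So (ii) follows from the ultrametric inequality.

A function factors through $\cS\otimes_{\cA}\cS$ if and only if translating $x$ or $y$ by $t\bc$ multiplies it by $e^t$. Since $\bc$ is central, this gives (iii).
\end{proof}

\begin{prop}\label{prop homotopy}
The map $\Duf_{\sigma}$ is a unital tame chain map. There is a tame $K$-linear homotopy between the two maps:
\[
\cS\otimes_K\cS\to\cP\otimes_K\Omega_{\sigma},\qquad a\otimes b\mapsto\Duf_{\sigma}(ab),\quad a\otimes b\mapsto\Duf_{\sigma}(a)\Duf_{\sigma}(b).
\]
The map and the homotopy are compatible with restriction in $V$ and with faces of $\sigma$.
\end{prop}
\begin{proof}
The function $j(x)e^x$ is closed, has constant term $1$, and is tame by Lemma \ref{lem functions}. Consider the closed tame function:
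\[
F_s=\exp(\Tr\lambda_s)\,e^{Z_s}.
\]
The two maps in the statement are $F_0=j(x+y)e^{x+y}$ and $F_1=j(x)j(y)e^xe^y$. Integration in $s$ from $0$ to $1$ is tame, so it suffices to find a tame null-homotopy of $\partial_sF_s$ on $\cS\otimes_K\cS$.

Since $(\partial_s-v_s)Z_s=0$, we have:
\[
\partial_sF_s=v(A_s,B_s)F_s+\Tr\bigl((\partial_s-v_s)\lambda_s\bigr)F_s.
\]
The functions $A_s$ and $B_s$ are closed, so $A_s=\varpi A_s+d(hA_s)$, and likewise for $B_s$. Using \eqref{eq lambda} and \eqref{eq trace}, we obtain $\partial_sF_s=\Psi_x+\Psi_y+dH$, where:
\begin{align*}
\Psi_x&=v(\varpi A_s,0)F_s+\Tr\bigl((\partial_xA_s)x\bigr)F_s,\\
\Psi_y&=v(0,\varpi B_s)F_s+\Tr\bigl((\partial_yB_s)y\bigr)F_s,\\
H&=v(hA_s,hB_s)F_s+\sum_{w,w'}c_{w,w'}(s)\Tr(whw'-w'hw)F_s.
\end{align*}
By Lemma \ref{lem functions}, $H$ is tame and factors through $\cS\otimes_{\cA}\cS$. It remains to treat $\Psi_x$, the case of $\Psi_y$ being symmetric.

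For a constant $u\in\fh_{\Lambda}$, the Leibniz rule gives:
\[
v(u,0)(\varpi A_s\otimes F_s)=\varpi\bigl((\partial_xA_s)(\ad x,\ad y)[x,u]\bigr)\otimes F_s+\varpi A_s\otimes v(u,0)F_s.
\]
The trace of the right hand side over $\fh_{\Lambda}$, as a linear map of $u$, is $\Psi_x$. On the other hand, $v(u,0)$ is the transpose of the derivation $-\ad u$ of the first factor $\cS$. Let $\operatorname{coad}:\cS\to\fh^{\vee}\otimes_{\cA}\cS$ be adjoint to the action of $\fh$ on $\cS$. It follows that $-\Psi_x$ is the composition:
\begin{align*}
\cS\otimes_K\cS&\xrightarrow{\ \operatorname{coad}\otimes1\ }\fh^{\vee}\otimes_{\cA}\cS\otimes_{\cA}\cS\\
&\xrightarrow{\ 1\otimes(\varpi A_s\otimes F_s)\ }\fh^{\vee}\otimes_{\cA}\fh\otimes_{\cA}\cP_{\Lambda}[s]\xrightarrow{\ \operatorname{ev}\ }\cP_{\Lambda}[s].
\end{align*}
The last two arrows are tame chain maps. So we only need a tame $K$-linear null-homotopy of $\operatorname{coad}$.

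Identify $\cS$ with $\cP$ by Lemma \ref{lem sym}. The action of $\fh$ then becomes the commutator. For a derivation $T$ and $\phi\in\cP$, put $\nabla(\widehat{T}\otimes\phi)=(-1)^{|T|+1}T_*\phi$. This is a map $\fh\otimes_K\cP\to\cP$ of degree $-1$, which is $\cA$-linear in the first variable. It is tame, since for the basis derivations $T_*$ is integral and raises the order by at most one. In $\fh$ we have $d\widehat{T}=\widehat{[Q,T]}$, so \eqref{eq connection} gives:
\[
[d,\nabla](\widehat{T}\otimes\phi)=(-1)^{|T|+1}\bigl([d,T_*]-[Q,T]_*\bigr)\phi=[\widehat{T},\phi].
\]
Thus the adjoint of $\nabla$ is the required null-homotopy.

All maps were built from $h$, $\varpi$, $\nabla$, the algebra structures and fixed universal series. Each of these is independent of the frame, and commutes with restriction in $V$ and with setting some $t_i$ to zero. This proves the last claim.
\end{proof}

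\begin{teo}\label{teo multiplicative}
There is an isomorphism $\Pois(Y)\cong\HH^{\bullet}(\wU)$ of unital algebra objects in $\DSh$.
\end{teo}
\begin{proof}
By Proposition \ref{prop homotopy}, the $\Duf_{\sigma}$ define a unital chain map $\Duf:\wS\to\TS(\wP)$ which is multiplicative up to homotopy. On $V_i$, its component $\Duf_{\{i\}}$ is the contraction with $j$ followed by symmetrization. The contraction with $j$ has a tame inverse, the contraction with $\exp(-\Tr f(x))$. So $\Duf$ is a quasi-isomorphism by Lemmas \ref{lem sym} and \ref{lem TS}. Now consider:
\[
\Pois(Y)\cong\wV\longrightarrow\wS\xrightarrow{\ \Duf\ }\TS(\wP)\longleftarrow\wP.
\]
The other maps are quasi-isomorphisms of dg algebras, by Lemma \ref{lem Poisson}, Corollary \ref{coro V to S} and Lemma \ref{lem TS}. We conclude by Proposition \ref{prop Koszul}.
\end{proof}

\subsection{Special cases}
We first recover \eqref{eq PV}, for arbitrary twists.

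\begin{coro}
Let $X$ be a smooth rigid space, and let $\wU$ be the completion of a sheaf of twisted differential operators on $X$. Then $\HH^{\bullet}(\wU)\cong\Omega_X^{\bullet}$ as algebras. Moreover, for all $\cM\in\operatorname{D}(\wU^e)$ we have:
\[
\HH_{\bullet}(\wU,\cM)\cong\HH^{\bullet}(\wU,\cM)[2n].
\]
\end{coro}
\begin{proof}
Here $\Pi$ is non-degenerate, so $\Pois(Y)\cong\pi_*\Omega_Y^{\bullet}$ as dg algebras. The map $\Omega_X^{\bullet}\to\pi_*\Omega^{\bullet}_Y$ is a quasi-isomorphism, because the radial homotopy in the coordinates $\eta_a$ is tame. The second claim is Theorem \ref{teo coefficients}, as $\cN=\wedge^n\cT_X\otimes\Omega^n_X$ is the trivial representation.
\end{proof}

\begin{coro}
The center of $\wU$ is isomorphic, as a sheaf of algebras, to the Poisson center of $\pi_*\OX_Y$. For a finite dimensional Lie algebra $\mathfrak{l}$, the Hochschild cohomology complex of $\wU(\mathfrak{l})$ is isomorphic, as an algebra in the derived category, to the Chevalley--Eilenberg complex of $\mathfrak{l}$ with values in the entire functions on $\mathfrak{l}^{\vee}$.
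\end{coro}
\begin{proof}
Take $\operatorname{H}^0$, respectively $X=\operatorname{Sp}(K)$, in Theorem \ref{teo multiplicative}.
\end{proof}

\begin{obs}\label{obs Liouville}
Completion can create classes with no algebraic counterpart. Choose $\lambda\in\ZZ_p\setminus\mathbb{Q}$ such that $|a-\lambda|\le a^{-a}$ for all $a$ in an infinite set $S$ of positive integers. Let $\mathfrak{l}$ have the basis $t,u,v$, with $[t,u]=u$, $[t,v]=-\lambda v$ and $[u,v]=0$. For entire $F$, the vector field $F(u,v)\partial_t$ is a Poisson cocycle. It is a coboundary if and only if $F=(u\partial_u-\lambda v\partial_v)G$ for an entire $G(u,v)$. The entire function:
\[
F=\sum_{a\in S}(a-\lambda)u^av
\]
is not of this form, although all its partial sums are. Splitting $S$ into infinitely many infinite subsets, we get infinitely many independent classes in $\operatorname{HH}^1(\wU(\mathfrak{l}))$, each represented by a limit of coboundaries.
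\end{obs}

\end{document}
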